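# Exact Scaling Laws for Photon Squeezing in the Open Quantum Rabi-Stark Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity field of the quantum Rabi-Stark model becomes strongly squeezed when the Stark coupling $U$ approaches the cavity frequency, but the dependence on the effective size $L=1/(1-|U|)$ and the temperature $T$ has been known only numerically. We prove a single asymptotic law for the steady-state squeezing factor. It holds uniformly over the critical window and the superradiant phase, as $L\to\infty$ and $T\to0$ at any relative rate. The law establishes the critical decay $L^{-1/3}$ and identifies the scaling function. It also shows that ground-state squeezing becomes perfect at every superradiant coupling, with the new decay $L^{-1/4}$ and an explicit amplitude. Squeezing survives up to $T\propto L^{-1/2}$, parametrically above the energy gap. After optimization over $L$, the squeezing factor scales as $T^{1/2}$ at the critical point and as $T^{1/3}$ beyond it. We also obtain its jump at the first-order transition in closed form.

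## I. Introduction

Ultrastrong light-matter coupling makes the equilibrium state of a cavity field nonclassical [1]. In the quantum Rabi model (QRM), one quadrature becomes perfectly squeezed at the superradiant phase transition (SRPT), which occurs at infinite qubit-to-cavity frequency ratio. An effective quartic oscillator describes the finite-size corrections to this quantum phase transition (QPT) [2,3]. The thermal stability of the analogous squeezing in Dicke systems was studied in Ref. [4].

The quantum Rabi-Stark model (QRSM) adds a tunable dispersive coupling $U$ [5,6]. Xie, Duan and Chen found a first-order QPT in this model and treated $|U|=1$ by eliminating one qubit component [7]. Braak *et al.* showed that a spectral continuum forms at $U=1$, and also analyzed it by adiabatic elimination of the qubit [8]. Chen, Xie and Chen derived critical exponents at $|U|=1$ and extracted finite-size exponents numerically, using the effective size $L=1/(1-|U|)$ [9].

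Zhang, Wang and Chen showed that the Stark term controls steady-state squeezing [10]. The closest work is that of Ye, Chen and Wang [11]. Their numerical fits indicate a critical squeezing factor proportional to $L^{-1/3}$. They collapse their data with an assumed scaling form and observe that it fails when the temperature reaches the gap. They also report that squeezing stays strong in the superradiant phase and disappears abruptly at the first-order QPT. The scaling function, the law beyond the critical point, and the temperature at which squeezing is lost were left undetermined.

Here we derive all three from the full Hamiltonian. The main tool is a sum rule that expresses the squeezing of each eigenstate through its energy and two energy derivatives. Section II defines the model, Sec. III treats the first-order QPT, and Sec. IV states the scaling law and its consequences. Section V concludes. Appendices A–D prove the scaling law.

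## II. Model and method

### A. Quantum Rabi-Stark model

With the cavity frequency and $k_{\rm B}$ set to one,

$$H=a^\dagger a+\frac{\Delta}{2}\sigma_z+Ua^\dagger a\,\sigma_z+g\sigma_x(a+a^\dagger),\qquad |U|<1,\quad g>0. \tag{1}$$

Conjugation by $\sigma_x$ reverses the signs of $U$ and $\Delta$ without changing the field. We therefore take $U=1-1/L\ge0$ and allow any real $\Delta$. Results for $U\to-1$ follow from $\Delta\to-\Delta$.

The SRPT lies at $g_c^2=(1-\Delta)/2$ [7,9]. Statements made at $g=g_c$ assume $\Delta<1$.

### B. Steady state

As in Ref. [11], the qubit and the cavity are weakly coupled to baths at a common temperature $T$. The dressed master equation [12] then obeys detailed balance, and the steady state is the Gibbs state $\rho\propto e^{-H/T}$ [10]. By $T=0$ we mean the limit $T\to0^+$.

### C. Quadrature squeezing

The squeezing factor $\xi^2$ is the minimum over $\vartheta$ of the variance of $ae^{-i\vartheta}+a^\dagger e^{i\vartheta}$. The field is squeezed if $\xi^2<1$. Parity gives $\langle a\rangle=0$, so $\xi^2=1+2\langle a^\dagger a\rangle-2|\langle a^2\rangle|$.

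The ground-state sign argument of Ref. [11] extends to all temperatures. The off-diagonal elements of $\sigma_zH\sigma_z$ in the bare basis are nonpositive, so $\sigma_z\rho\sigma_z$ has nonnegative elements. Hence $\langle a^2\rangle\ge0$ and

$$\xi^2=\langle P^2\rangle,\qquad P=i(a^\dagger-a). \tag{2}$$

## III. Squeezing jump at the first-order transition

For $U,\Delta>0$, the two lowest levels cross at $g_1=\sqrt{(1-U^2)\Delta/(2U)}$ [7]. Put $\zeta=\sqrt{\Delta/(2U)}$ and $D=1+U\sigma_z$. At $g=g_1$,

$$H+\zeta^2=D^{1/2}(a^\dagger+\zeta\sigma_x)(a+\zeta\sigma_x)D^{1/2}. \tag{3}$$

This solvable structure is known [8,13], and we use it to evaluate the squeezing. The even and odd ground states are

$$\Psi_\pm=\frac{D^{-1/2}}{\sqrt2}\Big(|{-\zeta}\rangle|{\rightarrow}\rangle\mp|\zeta\rangle|{\leftarrow}\rangle\Big).$$

Here $|{\pm\zeta}\rangle$ are coherent states, $\sigma_x|{\rightarrow}\rangle=|{\rightarrow}\rangle$, and $|{\leftarrow}\rangle=\sigma_z|{\rightarrow}\rangle$.

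Since $D^{-1}=(1-U\sigma_z)/(1-U^2)$, the squared norms are $(1\pm q)/(1-U^2)$, where $q=Ue^{-\Delta/U}$. Using $\langle\zeta|P^2|\zeta\rangle=1$ and $\langle\zeta|P^2|{-\zeta}\rangle=(1-4\zeta^2)e^{-2\zeta^2}$, we find

$$\xi_\pm^2=1\mp\frac{2\Delta}{e^{\Delta/U}\pm U}. \tag{4}$$

The Hellmann–Feynman theorem gives $\partial_gE_\pm=-2g_1/(1\pm q)$. The even state is therefore lower just below $g_1$, and the odd state just above it.

Thus the ground state jumps from squeezed to unsqueezed for every $0<U<1$ and $\Delta>0$. For $U=\Delta=0.5$, the jump is from $0.689$ to $1.451$. The first value agrees with the value of about $0.7$ reported in Ref. [11].

## IV. Squeezing at and beyond the superradiant transition

Define

$$\kappa=\frac{4g^2}{1+U},\qquad h=\Big(\frac{1-U^2}{8g^2}\Big)^{1/3},\qquad s=\frac{2(\kappa+\Delta-U)}{(1+U)h},\qquad \tau=\frac{T}{\kappa h^2}. \tag{5}$$

We write $A\simeq B$ when $A/B\to1$. For large $L$, we have $\kappa\simeq2g^2$, $h\simeq(4g^2L)^{-1/3}$ and $hs=2(g^2-g_c^2)+O(1/L)$. Thus $s$ is the scaled distance from the SRPT and $\tau$ is the scaled temperature.

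The scaling limit is the following eigenvalue problem on the real line:

$$-\chi_k''+(y^4+s)\chi_k=\lambda_k\,y^2\chi_k,\qquad \int y^2\chi_k^2\,dy=1. \tag{6}$$

Its eigenvalues $\lambda_0<\lambda_1<\cdots$ are simple. The weight $y^2$ distinguishes it from the quartic oscillator of the QRM. Set

$$\Phi(s,\tau)=\frac{\sum_k M_k\,e^{-\lambda_k/\tau}}{\sum_k e^{-\lambda_k/\tau}},\qquad M_k=\int y^2(\chi_k')^2\,dy, \tag{7}$$

with $\Phi(s,0)=M_0$. This function is positive and continuous, and it contains no model parameters.

**Scaling law.** *Fix $\Delta$, a number $s_0\ge0$, and a compact interval of positive couplings $g$. As $L\to\infty$ and $T\to0$, at any relative rate,*

$$\xi^2\simeq2h\,\Phi(s,\tau), \tag{8}$$

*uniformly over all $g$ in the interval for which $s\ge-s_0$. Moreover, as $s+\tau\to\infty$ with $s\ge-s_0$,*

$$\Phi(s,\tau)\simeq\bar s^{1/4}\coth\!\Big(\frac{2}{\tau\bar s^{1/4}}\Big)\frac{K_2(z)}{K_1(z)},\qquad z=\frac{2\sqrt{\bar s}}{\tau}, \tag{9}$$

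*where $\bar s=\max(s,1)$ and $K_n$ are modified Bessel functions. The last two factors equal one at $\tau=0$.*

**Critical window.** For bounded $s$ and fixed $k$, Appendix C also gives the energy levels

$$E_k=E_c+\kappa h^2[\lambda_k(s)+O(h)],\qquad E_c=-\frac{\Delta+1-U}{2}-\kappa .$$

At $g=g_c$, the ground-state squeezing and the gap are therefore

$$\xi^2\simeq\Phi(0,0)\Big(\frac{2}{g_c^2L}\Big)^{1/3},\qquad \varepsilon_c\simeq[\lambda_1(0)-\lambda_0(0)]\Big(\frac{g_c^2}{2L^2}\Big)^{1/3}. \tag{10}$$

This proves the squeezing and gap exponents fitted in Refs. [11] and [9]. It also proves the scaling form assumed in Ref. [11], whose unknown function is proportional to $\Phi(s,0)/|s|$. The thermal variable $\tau$ is proportional to $T/\varepsilon_c$, which explains the crossover observed there.

As a consistency check, drop $y^4$ from Eq. (6) for $s<0$. Then $\chi_0\propto e^{-|s|y^2/2}$ and $2hM_0=3h|s|\simeq6(g_c^2-g^2)$, which is the infinite-size result of Ref. [11].

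**Superradiant phase.** For fixed $g$ with $d=1-g_c^2/g^2>0$, Eqs. (8) and (9) become

$$\xi^2\simeq\xi_0^2\,\coth\!\Big(\frac{2}{LT\xi_0^2}\Big)\frac{K_2(z)}{K_1(z)},\qquad \xi_0^2=\Big(\frac{8d}{L}\Big)^{1/4},\qquad z\simeq\frac{g^2}{T}\sqrt{\frac{8d}{L}}. \tag{11}$$

The ground-state squeezing factor thus vanishes as $L^{-1/4}$ at every superradiant coupling, with no tuning of $g$ to the critical point. In the superradiant phase of the QRM it tends instead to the nonzero value $\sqrt{1-g_c^4/g^4}$, where $g_c$ is the critical coupling of that model [2].

**Loss of squeezing.** At $g=g_c$, Eq. (9) and $K_2/K_1\simeq2/z$ for $z\to0$ give

$$\xi^2\simeq\frac{LT^2}{g_c^2}\qquad(L^{-2/3}\ll T\ll1). \tag{12}$$

In the superradiant phase, Eq. (11) reduces to $\xi^2\simeq4g^2d\,K_2(z)/[zK_1(z)]$ for $L^{-3/4}\ll T\ll1$. Hence $\xi^2$ reaches one at

$$T_*\simeq\frac{g_c}{\sqrt L}\quad(g=g_c),\qquad T_*\simeq\frac{g^2}{z_*}\sqrt{\frac{8d}{L}}\quad(d>0). \tag{13}$$

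Here $z_*$ solves $zK_1(z)/K_2(z)=4g^2d$. The root is unique because the left side increases from $0$ to $\infty$.

At criticality $T_*/\varepsilon_c\propto L^{1/6}$. The criterion $T\approx\varepsilon_c$ of Ref. [11] therefore marks the end of ground-state scaling, while squeezing remains asymptotically perfect for all $T\ll L^{-1/2}$.

**Best squeezing at a given temperature.** As $T\to0$, the optimal size diverges. Indeed, bounded $L$ keeps $\langle(a+a^\dagger)^2\rangle$ bounded, and the uncertainty relation then keeps $\xi^2$ away from zero.

Equation (8) can be written as $\xi^2\simeq2\sqrt{T/\kappa}\;\Phi/\sqrt\tau$. The ratio $\Phi(0,\tau)/\sqrt\tau$ diverges both as $\tau\to0$ and as $\tau\to\infty$, so at $g=g_c$,

$$\min_L\xi^2\simeq\frac{\sqrt{2T}}{g_c}\,\min_{\tau>0}\frac{\Phi(0,\tau)}{\sqrt\tau}. \tag{14}$$

The optimal size is of order $T^{-3/2}$.

For fixed $d>0$, let $u$ be the argument of the hyperbolic cotangent in Eq. (11), so that $\xi_0^2=(4dTu)^{1/3}$. The Bessel ratio is at least one and tends to one at fixed $u$. Thus

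$$\min_L\xi^2\simeq(4dT)^{1/3}\min_{u>0}u^{1/3}\coth u\approx2.01\,(dT)^{1/3}. \tag{15}$$

The minimum lies at $\sinh2u=6u$, and the optimal size is of order $T^{-4/3}$.

## V. Conclusion

Equations (8) and (9) give the leading low-temperature squeezing of the open QRSM throughout the critical window and the superradiant phase. They establish the numerically inferred exponent $1/3$ and determine its scaling function at finite temperature. They also yield the superradiant exponent $1/4$, the temperature at which squeezing is lost, and the optimal size at each temperature. Equation (4) gives the first-order signature exactly.

These results concern the intracavity field in equilibrium with weakly coupled baths. The scaling law does not cover unequal bath temperatures or the normal phase outside the critical window.

## Appendix A: Rescaled Hamiltonian and bounds on its eigenstates

Put $(a+a^\dagger)/\sqrt2=y/\sqrt h$ and $w=2\kappa/(1+U)$. Write the upper and lower qubit components of a state in $L^2(dy)$ as $-\sqrt{wh}\,\phi$ and $v$. Define

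$$r=\frac{v-y\phi}{h^2},\qquad F=\|\phi\|^2,\qquad G=\|\phi'\|^2,$$

$$Q_\alpha=\alpha G+sF+h^2\|r\|^2+\|yv\|^2+h^2\|v'\|^2, \tag{A1}$$

$$N=\|v\|^2+whF,\qquad M=\|v'\|^2+whG .$$

The squared norm of the state is $N$. Using $1-U=2\kappa h^3$ and $2g^2w=\kappa^2$, substitution into Eq. (1) gives exactly

$$\langle H-E_c\rangle=\kappa h^2Q_1,\qquad\langle P^2\rangle=2hM .$$

We must therefore show that the thermal average of $M$ is asymptotic to $\Phi$.

The auxiliary parameter $\alpha$ ranges over $[1/2,2]$. We treat $h$, $w$ and $s$ as independent, with $h$ small, $w$ in a compact subset of $(0,\infty)$, and $-s_0-1\le s\le C/h$. Positive constants $c,C$ and all $O(\cdot)$ bounds are uniform on this set and, unless $k$ is stated to be fixed, in the level index.

The operator defined by $Q_\alpha/N$ consists of two harmonic oscillators with a coupling linear in $y$. Its spectrum is discrete, and its eigenfunctions can be chosen as real Schwartz functions. This justifies the integrations by parts below.

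The inequalities $F\le2\|\phi'\|\|y\phi\|$ and $\|y\phi\|^2\le2N+2h^4\|r\|^2$ allow a negative term $sF$ to be absorbed. With $s_+=\max(s,0)$, there is thus a constant $C_0$ such that

$$Q_\alpha+C_0N\ge N+\tfrac14G+s_+F+\tfrac12h^2\|r\|^2+\|yv\|^2+h^2\|v'\|^2. \tag{A2}$$

Consider an eigenstate with $N=1$ and eigenvalue $\lambda$. Put $\Lambda=\lambda+C_0+\sqrt{s_+}\ge1$. Then

$$G+s_+F+h^2\|r\|^2+\|yv\|^2+h^2\|v'\|^2\le C\Lambda,\qquad F\le C\sqrt\Lambda . \tag{A3}$$

The last bound follows from $\|y\phi\|\le C$ if $h^2\Lambda\le1$, and from $whF\le1$ otherwise.

With $m=s-wh\lambda$, the eigenvalue equations are

$$-\alpha\phi''+m\phi=yr,\qquad r+y^2v-h^2v''=\lambda v. \tag{A4}$$

Assume for now that $h^2\Lambda\le c$, with $c$ small enough that $h^2|\lambda|\le1/2$. Then $-C\sqrt\Lambda\le m\le C\Lambda^2$. Multiply Eqs. (A4) by $y^{2j}\phi$ and $y^{2j}v$, respectively, then integrate and add:

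$$\begin{aligned}
&\alpha\|(y^j\phi)'\|^2+h^2\|y^jr\|^2+\|y^{j+1}v\|^2+h^2\|(y^jv)'\|^2\\
&\qquad=\lambda\|y^jv\|^2-m\|y^j\phi\|^2+j^2\big(\alpha\|y^{j-1}\phi\|^2+h^2\|y^{j-1}v\|^2\big).
\end{aligned}$$

For $j=0$, Eq. (A3) bounds the left side by $C\Lambda$. Using $y\phi=v-h^2r$, induction bounds it by $C\Lambda^{j+1}$ for $j=1,2,3$. Hence

$$\|y^{j+1}\phi\|^2\le C\Lambda^j,\qquad\|y^j\phi'\|^2\le C\Lambda^{j+1}\qquad(0\le j\le3). \tag{A5}$$

Next insert $v=y\phi+h^2r$ into the second of Eqs. (A4), and eliminate $\phi''$ with the first:

$$\big[1-h^2\lambda+(1+\alpha^{-1})h^2y^2-h^4\partial_y^2\big]r=S,$$

$$S=(\lambda+h^2m/\alpha-y^2)\,y\phi+2h^2\phi' .$$

Equations (A3)–(A5), together with $h\|yr\|\le C\Lambda$ from the case $j=1$, give $\|S\|\le C\Lambda$, $\|yS\|\le C\Lambda^{3/2}$ and $\|S'\|\le C\Lambda^2$. Pairing the equation for $r$ with $r$, $y^2r$ and $-r''$ yields

$$\begin{aligned}
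\tfrac12\|r\|^2&\le\|S\|\|r\|,\\
\tfrac12\|yr\|^2&\le\|yS\|\|yr\|+h^4\|r\|^2,\\
\tfrac12\|r'\|^2+h^2\|yr'\|^2&\le\|S'\|\|r'\|+3h^2\|r\|^2 .
\end{aligned}$$

Since $v'=(y\phi)'+h^2r'$, it follows that

$$\|r\|+\|v'\|\le C\Lambda,\qquad\|yr\|+\|yv'\|\le C\Lambda^{3/2},\qquad\|r'\|\le C\Lambda^2. \tag{A6}$$

Using $\|(y\phi)'\|=\|y\phi'\|$, we also obtain

$$\|v'\|^2=\|y\phi'\|^2+O(h^2\Lambda^3),\qquad\|y\phi\|^2=\|v\|^2+O(h^2\Lambda). \tag{A7}$$

When $h^2\Lambda>c$, the first bound in Eq. (A6) follows directly from Eq. (A3). That bound, and hence $M\le C\Lambda^2$, therefore holds for every eigenstate.

## Appendix B: A sum rule for the squeezing

Set $\alpha=1$. Following the hypervirial method [14], we use the stationarity of $Q_1-\lambda N$ under two variations:

$$(\delta\phi,\delta v)=(2y\phi'+\phi,\;2yv'-v),$$

$$(\delta\phi,\delta v)=(2y^3\phi'+7y^2\phi,\;2y^3v'+5y^2v).$$

In both cases $r$ varies by the same differential operator as $v$. Integration by parts gives the exact identities

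$$2\|yv\|^2=G+\lambda\|v\|^2-h^2\|r\|^2,$$

$$10\|y\phi'\|^2=7F-4m\|y\phi\|^2+2\lambda\|yv\|^2-h^2\big(2\|yr\|^2+8\|yv'\|^2-5\|v\|^2\big).$$

Insert the first into the second and apply Eqs. (A3), (A6) and (A7):

$$10M=7F+\lambda G+(\lambda^2-4s)\|v\|^2+O(h\Lambda+h^2\Lambda^3), \tag{B1}$$

where $\|v\|^2=1+O(h\sqrt\Lambda)$. If $h^2\Lambda>c$, every term is $O(\Lambda^2)=O(h^2\Lambda^3)$. Hence Eq. (B1) holds for all eigenstates.

The same variations, with $v=y\chi_k$ and without the $h$-dependent terms, apply to Eq. (6). They give

$$10M_k=7\|\chi_k\|^2+\lambda_k\|\chi_k'\|^2+\lambda_k^2-4s. \tag{B2}$$

## Appendix C: Comparison of the spectra

Let $\hat\lambda_k$ be the ordered eigenvalues of $Q_\alpha/N$. Let $\lambda_k$ be those of

$$Q^0_\alpha(\chi)=\alpha\|\chi'\|^2+s\|\chi\|^2+\|y^2\chi\|^2$$

relative to $\|y\chi\|^2$. For $\alpha=1$, this is Eq. (6). The inequality $\|\chi\|^2\le2\|\chi'\|\|y\chi\|$ shows that $Q^0_\alpha$ is closed and bounded below. Its domain embeds compactly in $L^2(y^2dy)$. Its eigenvalues are simple, because two decaying solutions have zero Wronskian.

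First, $\hat\lambda_k\to\lambda_k$ as $h\to0$ at fixed $k,\alpha,s,w$. This follows from the min–max principle in both directions:

- The trial states $(\phi,v)=(\chi,y\chi)$, with $\chi$ in the span of the first $k+1$ limiting eigenfunctions, give $\limsup\hat\lambda_k\le\lambda_k$.
- For normalized states in the span of the first $k+1$ exact eigenstates, Eqs. (A3) and (A6) give $\|y\phi\|^2=1+O(h)$ and $Q^0_\alpha(\phi)\le Q_\alpha+O(h^2)$. Hence $\lambda_k\le\liminf\hat\lambda_k$.

To make the comparison uniform, vary $h$ at fixed $\alpha,s,w$. Each $\hat\lambda_k$ is continuous and piecewise analytic for $h>0$ [15], and

$$\partial_h\hat\lambda_k=-2h\|r\|^2+2h\|v'\|^2-w\hat\lambda_kF .$$

Appendix A gives $\|r\|^2+\|v'\|^2\le C\min(\Lambda^2,\Lambda/h^2)$ and $F\le C\sqrt\Lambda$. Thus $|\partial_h\Lambda|\le C\Lambda^{3/2}$. For $s\ge1$, the bounds $F\le C\Lambda/s$ and $h\le C/s$ also give $|\partial_h\Lambda|\le C\Lambda^2/s$.

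Let $\hat\Lambda_k$ and $\Lambda_k$ be the values of $\Lambda$ at $\hat\lambda_k$ and $\lambda_k$. Integration from $h=0$ gives, for all $k$,

$$|\hat\Lambda_k^{-1/2}-\Lambda_k^{-1/2}|\le Ch, \tag{C1}$$

$$|\hat\Lambda_k^{-1}-\Lambda_k^{-1}|\le Ch/s\qquad(s\ge1). \tag{C2}$$

We also need to count levels. The number $n(\lambda)$ of eigenvalues $\lambda_k<\lambda$ equals the number of negative eigenvalues of $-\alpha\partial_y^2+y^4-\lambda y^2+s$. For $\lambda>0$, this is the number of levels of

$$-\alpha\partial_y^2+(y^2-b^2)^2\quad\text{below}\quad\mathcal E=\lambda^2/4-s,\qquad b=\sqrt{\lambda/2}. \tag{C3}$$

The potential is at least $b^2(|y|-b)^2$, and a Dirichlet condition at $y=0$ changes the count by at most one. Comparison with two oscillators gives

$$n(\lambda)\le2+\frac{\max(\mathcal E,0)}{b\sqrt\alpha}. \tag{C4}$$

In particular, $k+1\le C\Lambda_k^{3/2}$. The exact levels obey the same bound:

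$$k+1\le C\hat\Lambda_k^{3/2}. \tag{C5}$$

For $h^2\hat\Lambda_k\le c$ with $c$ small, this follows from Eq. (C1). For the remaining levels, Eq. (A2) implies

$$C(Q_\alpha+h^{-2}N)\ge G+h^{-2}\|y\phi\|^2+h^2\|v'\|^2+\|yv\|^2 .$$

Relative to $N$, the right side has levels $(2j+1)/(wh^2)$ and $(2j+1)h$. Hence $k+1\le C\hat\Lambda_k/h\le C\hat\Lambda_k^{3/2}$.

## Appendix D: Thermal averages

Brackets now denote Gibbs averages over the exact eigenstates at $\alpha=1$. We use Griffiths' convexity argument [16]: if concave functions converge pointwise, their supergradients converge wherever the limit is differentiable. The free energy and the sums $\sum_{i\le k}\hat\lambda_i$ are concave in $(\alpha,s)$, because $Q_\alpha$ is affine in these parameters.

Take any admissible sequence with $h\to0$ and $h^2\tau\to0$. It has a subsequence of one of the three types below. It suffices to prove $\langle M\rangle/\Phi\to1$ for each type.

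### 1. Both $s$ and $\tau$ have finite limits

By Eq. (C1), $\hat\lambda_k\to\lambda_k$ locally uniformly in $(\alpha,s)$. The limiting levels are simple and therefore differentiable.

The sum $\sum_{i\le k}\hat\lambda_i$ has the supergradient $\sum_{i\le k}(G_i,F_i)$. The convexity argument thus gives $G_k\to\|\chi_k'\|^2$ and $F_k\to\|\chi_k\|^2$. By Eqs. (B1) and (B2), the value of $M$ in the $k$th state tends to $M_k$.

Equation (C5) and $M\le C\Lambda^2$ justify termwise limits in the Gibbs sums. This includes $\tau\to0$, since $\lambda_1>\lambda_0$. The same domination shows that $\Phi$ is continuous. As $\Phi>0$, we obtain $\langle M\rangle/\Phi\to1$.

### 2. $\tau\to\infty$ and $2\sqrt{\bar s}/\tau\to z<\infty$

Weyl's law [17] states that, for a continuous confining potential $V$, the number of negative levels of $-\hbar^2\partial_t^2+V$, multiplied by $2\pi\hbar$, tends to the area of $\{p^2+V<0\}$ as $\hbar\to0$. After the rescaling $y=\sqrt\tau\,t$, it gives

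$$\tau^{-3/2}n(\tau u)\to\frac1{2\pi}\,\mathrm{Area}\Big\{(t,p):\ \frac{\alpha p^2+z^2/4}{t^2}+t^2<u\Big\}.$$

By Eq. (C1), exact and limiting levels of size $O(\tau)$ differ by $O(h\tau^{3/2})=o(\tau)$. The exact counting function therefore has the same limit.

Equation (C5) allows us to take Laplace transforms. Integrating over $p$ and then over $t^2$, we find for every $\beta>0$

$$\tau^{-3/2}\sum_ke^{-\beta\hat\lambda_k/\tau}\to\frac{Z(\beta)}{\sqrt\alpha},\qquad Z(\beta)=\frac{zK_1(\beta z)}{2\sqrt{\pi\beta}}. \tag{D1}$$

Expressions at $z=0$ are understood as limits. The convexity argument permits differentiation at $\alpha=1$, so

$$\tau^{-5/2}\sum_kG_k\,e^{-\beta\hat\lambda_k/\tau}\to\frac{Z(\beta)}{2\beta}.$$

Both sums are Laplace transforms of positive measures, so their $\beta$ derivatives converge as well. Put $R=zK_2(z)/K_1(z)$. At $\beta=1$, the Bessel identities give $-Z'/Z=R-\frac12$ and

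$$\frac{\langle\lambda^2\rangle}{\tau^2}\to\frac{Z''}{Z}=2R+z^2-\frac14,\qquad\frac{\langle\lambda G\rangle}{\tau^2}\to\frac{Z-Z'}{2Z}=\frac R2+\frac14 .$$

Also $4s/\tau^2\to z^2$. The other terms in the average of Eq. (B1) are $O(\sqrt\tau+h\tau^{5/2}+h^2\tau^3)=o(\tau^2)$. Therefore

$$\langle M\rangle\simeq\frac{\tau^2R}{4}. \tag{D2}$$

This matches Eq. (9), because $\tau\bar s^{1/4}\to\infty$.

### 3. $s\to\infty$ and $\tau/\sqrt s\to0$

Put $\omega=2s^{-1/4}$, $\theta=\omega+\tau=o(\sqrt s)$ and $\varepsilon=\lambda-2\sqrt s$.

As $b\to\infty$ with $k=o(b^3)$, the $k$th level of the double well (C3) is asymptotic to $2b\sqrt\alpha\,(2\lfloor k/2\rfloor+1)$. For bounded $k$, this is the theorem that the low levels of nondegenerate wells approach those of their harmonic approximations [18].

For $k\to\infty$, impose Dirichlet conditions at $|y|=(1\pm\delta)b$, which changes the count by at most four. Outside the two wells the potential is at least $\delta^2b^4$. Inside, it lies between $(2-\delta)^2b^2(|y|-b)^2$ and $(2+\delta)^2b^2(|y|-b)^2$. The number of levels below $\mathcal E=o(b^4)$ is therefore

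$$\frac{[1+O(\delta)]\,\mathcal E}{2b\sqrt\alpha}+O(1).$$

Letting $\delta\to0$ proves the claim.

For $\varepsilon=o(\sqrt s)$, we have $b\simeq s^{1/4}$ and $\mathcal E\simeq\varepsilon\sqrt s$. Hence

$$\varepsilon_k\simeq\sqrt\alpha\,\omega\,(2\lfloor k/2\rfloor+1)\qquad\text{for }k=o(s^{3/4}). \tag{D3}$$

By Eq. (C2), exact and limiting levels of size $O(\sqrt s)$ differ by $O(h)=o(\omega)$. Equation (D3) thus holds for the exact levels too.

Use Eq. (C4) for $\varepsilon\le\sqrt s$ and Eq. (C5) for larger $\varepsilon$. They show that at most $C(\theta/\omega)(1+u)^{3/2}$ exact levels have $\varepsilon\le u\theta$. This controls the tails of the thermal sums, so Eq. (D3) gives

$$-\tau\ln\sum_ke^{-\varepsilon_k/\tau}=\tau\ln\sinh\frac{\sqrt\alpha\,\omega}{\tau}+o(\theta), \tag{D4}$$

$$\langle\varepsilon\rangle=\omega\coth(\omega/\tau)+o(\theta),\qquad\langle\varepsilon^j\rangle=O(\theta^j)\quad(j\le3).$$

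The left side of Eq. (D4) is concave in $\alpha$, and the leading term on the right has second derivative $O(\theta)$. Comparing difference quotients at $\alpha=1$ gives

$$\langle G\rangle=\tfrac12\omega\coth(\omega/\tau)+o(\theta).$$

Equation (D3) at $\alpha=1/2$ shows that $Q_{1/2}\ge2\sqrt s\,N$ for large $s$. Since $Q_1=Q_{1/2}+G/2$, every eigenstate at $\alpha=1$ satisfies $G\le2\varepsilon$. In Eq. (B1) we may therefore substitute

$$\lambda G=2\sqrt s\,G+O(\varepsilon^2),\qquad\lambda^2-4s=4\sqrt s\,\varepsilon+\varepsilon^2 .$$

The averages of $F$, $h\Lambda$ and $h^2\Lambda^3$ are $O(s^{-1/2})$. Replacing $\|v\|^2$ by one causes a relative error $O(hs^{1/4})=o(1)$. Thus

$$10\langle M\rangle=5\sqrt s\,\omega\coth(\omega/\tau)+o(\sqrt s\,\theta).$$

Because $\omega\coth(\omega/\tau)\ge\theta/2$, we conclude that

$$\langle M\rangle\simeq s^{1/4}\coth\!\Big(\frac{2}{\tau s^{1/4}}\Big). \tag{D5}$$

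This matches Eq. (9), since $K_2(z)/K_1(z)\to1$ as $z\to\infty$.

Finally, the arguments in cases 2 and 3 apply unchanged to the limiting problem, with Eq. (B2) in place of Eq. (B1). Hence $\Phi$ has the same asymptotics (D2) and (D5). This proves Eq. (9) and, together with case 1, Eq. (8). ∎
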